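\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.\ \ }}{\quad$\blacksquare$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\im}{\sqrt{-1}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{The diameter conjecture for flat tori fails in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Enomoto, Kitagawa, and Umehara~\cite{EKU} have recently proved the diameter
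conjecture: every flat torus immersed in the unit sphere $S^3$ contains a pair
of antipodal points. We show that the corresponding statement for flat $n$-tori
in $S^{2n-1}$ is false for every $n\geq 8$. The counterexamples are real
analytic and can be chosen arbitrarily $C^1$-close to a finite covering of the
Clifford torus. They are obtained from a product of four flat tori in $S^3$ by
a periodic Darboux transformation.
\end{abstract}

\section{Introduction}

Flat surfaces in the unit sphere $S^3$ have been studied since Bianchi, who
described them locally as products of two curves of unit quaternions. The closed
ones are tori. Pinkall~\cite{pinkall} obtained many of them from the Hopf
fibration, and Kitagawa~\cite{kitagawa88} and Weiner~\cite{weiner} described all
of them. Although these tori depend on arbitrary functions, they obey a global
constraint that is hard to see in their description. The \textbf{diameter
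conjecture} asserts that each of them has extrinsic diameter $\pi$, that is, it
contains two antipodal points. Enomoto, Kitagawa, and Weiner~\cite{EKW} showed
that this assertion implies the rigidity of the Clifford tori.

The conjecture was established for embedded tori by Kitagawa~\cite{kitagawa95}
and by Dadok and Sha~\cite{DS}, for tori whose mean curvature does not change
sign by Kitagawa and Umehara~\cite{KU}, and under a topological condition on the
asymptotic curves in~\cite{EKU2}. A complete proof, based on linking numbers, has
just been given by Enomoto, Kitagawa, and Umehara~\cite{EKU}.

The same question arises in every dimension. By a theorem of \'E.~Cartan
(see~\cite{moore}), $S^{2n-1}$ is the sphere of least dimension that contains a
flat submanifold of dimension $n$. The flat $n$-tori in $S^{2n-1}$ are therefore
the counterparts of the flat tori in $S^3$, and they are governed by an
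integrable system~\cite{FP2,terng}. Does each of them contain two antipodal
points? This is so for the Clifford tori, for the tori invariant under the Hopf
circle action, and, by~\cite{EKU}, for all products of circles and flat
two-dimensional tori. The papers quoted above formulate the conjecture for $S^3$
only and, as far as we know, the question has not been decided for any $n\geq3$.
\emph{We prove that the answer is negative for every $n\geq 8$}
(Theorem~\ref{main}). The dimensions $3\leq n\leq 7$ are not covered by our
argument.

There are two difficulties to overcome. The first is that flatness is an
overdetermined condition for $n\geq 3$, so that a torus cannot be perturbed at
will. In Section~\ref{sec darboux} we give a criterion, in terms of the monodromy
of the associated family, under which prescribed infinitesimal deformations are
realized by closed flat tori. The second is to find among these deformations one
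that removes all the antipodal pairs at once. This is done in
Section~\ref{sec tori} for a product of four suitably prepared tori in $S^3$. The
deformation changes the lengths of the four components of the position vector,
and it does so in such a way that these lengths never all agree at the two points
of an antipodal pair. Two elementary facts needed in the proofs are collected in
an appendix.

\section{Perturbation of flat tori by Darboux transformations}
\label{sec darboux}

In this section we construct flat tori near a given one. We use the language of
curved flats of Ferus and Pedit~\cite{FP1,FP2}. The transformation that we apply
is a dressing transformation in the sense of Terng and Uhlenbeck~\cite{TU},
written in the transfer matrix form due to Sakhnovich~\cite{sakhnovich}. The idea
of preserving periodicity by placing its poles at points of trivial monodromy is
familiar from the theory of surfaces of constant mean curvature~\cite{SW} and of
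curves of constant torsion~\cite{CI}. All the identities that we need are proved
below.

Throughout, \textbf{periodic} means invariant under the lattice $2\pi\Z^n$, and a
\textbf{flat torus} in $S^{2n-1}$ is a periodic immersion $f:\R^n\to S^{2n-1}$
whose induced metric is flat. An \textbf{antipodal pair} of $f$ is a pair $(x,y)$
with $f(y)=-f(x)$. Fix an orthogonal splitting $\R^{2n}=V_+\oplus V_-$ with
$\dim V_\pm=n$ and a unit vector $e\in V_+$. Let $Q$ be the reflection that
equals $\pm I$ on $V_\pm$.

\begin{definition}
A \textbf{curved flat form} is a smooth periodic $\mathfrak{so}(2n)$-valued
one-form $\Theta$ on $\R^n$ such that
\[
Q\Theta Q=-\Theta,\qquad d\Theta=0,\qquad \Theta\wedge\Theta=0 .
\]
Its \textbf{frame} at $\lambda\in\C$ is the solution
$F_\lambda:\R^n\to SO(2n,\C)$ of the integrable system
$dF_\lambda=\lambda F_\lambda\Theta$, $F_\lambda(0)=I$. We say that $\Theta$
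\textbf{closes at} $\lambda$ if $F_\lambda$ is periodic, and that $\Theta$ is
\textbf{regular} if $\Theta e:T_x\R^n\to V_-$ is an isomorphism for every $x$.
\end{definition}

\begin{lemma}\label{flat}
Let $\Theta$ be a regular curved flat form and $F:\R^n\to O(2n)$ a periodic map
with $dF=F\Theta$. Then $f=Fe$ is a flat torus in $S^{2n-1}$.
\end{lemma}

\begin{proof}
The form $\Theta e$ is closed, so $\Theta e=d\psi$ for a local diffeomorphism
$\psi:\R^n\to V_-$. Since $df=F\,d\psi$, the maps $f$ and $\psi$ induce the same
metric.
\end{proof}

\begin{proposition}\label{darboux}
Let $\Theta$ be a curved flat form and $A$ an invertible real $N\times N$ matrix.
Let $\Pi$ and $S$ be smooth real matrix valued functions on $\R^n$, of sizes
$N\times 2n$ and $N\times N$, such that $S$ is skew-symmetric and invertible and
\begin{equation}\label{data}
d\Pi=A\Pi\Theta,\qquad dS=\Pi\Theta\Pi^T,\qquad AS-SA^T=\Pi\Pi^T .
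\end{equation}
For real $\lambda$ outside the spectrum of $A$ put
\[
g_\lambda=I-\Pi^TS^{-1}(A-\lambda)^{-1}\Pi,\qquad
\widetilde F_\lambda=F_\lambda\, g_\lambda^{-1}g_0,\qquad
\widetilde\Theta=g_0^{-1}\Theta g_0 .
\]
Then $g_\lambda$ is orthogonal,
$d\widetilde F_\lambda=\lambda\widetilde F_\lambda\widetilde\Theta$,
$d\widetilde\Theta=0$, and $\widetilde\Theta\wedge\widetilde\Theta=0$.
\end{proposition}

\begin{proof}
Write $R=(A-\lambda)^{-1}$. The last equation in~\eqref{data} gives
\begin{equation}\label{inverse}
S^{-1}\Pi\Pi^TS^{-1}=S^{-1}A-A^TS^{-1},
\end{equation}
and hence $R^TS^{-1}\Pi\Pi^TS^{-1}R=R^TS^{-1}-S^{-1}R$. As
$g_\lambda^T=I+\Pi^TR^TS^{-1}\Pi$, it follows that $g_\lambda^Tg_\lambda=I$.

Let $P=\Pi^TS^{-1}$ and $B=P\Pi$. From~\eqref{data} and~\eqref{inverse} we get
\[
dP=-\Theta\Pi^TA^TS^{-1}-B\Theta P=-\Theta PA+[\Theta,B]P .
\]
Using $AR=RA=I+\lambda R$ and $PR\Pi=I-g_\lambda$ we find
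\begin{align*}
dg_\lambda&=\Theta PAR\Pi-[\Theta,B]PR\Pi-PRA\Pi\Theta\\
&=\lambda g_\lambda\Theta-\lambda\Theta g_\lambda+[\Theta,B]g_\lambda .
\end{align*}
Consequently
$d(F_\lambda g_\lambda^{-1})=F_\lambda g_\lambda^{-1}(\lambda\Theta-[\Theta,B])$
and $dg_0=[\Theta,B]g_0$. These two equalities yield
$d\widetilde F_\lambda=\lambda\widetilde F_\lambda\widetilde\Theta$. The
Maurer--Cartan equation
$\lambda\,d\widetilde\Theta+\lambda^2\widetilde\Theta\wedge\widetilde\Theta=0$
then holds for infinitely many $\lambda$, which proves the last two assertions.
\end{proof}

When the eigenvalues of $A$ approach the real axis the transformation becomes a
small perturbation, whose leading term can be computed.

\begin{theorem}\label{perturbation}
Let $\lambda_m>1$ be finitely many distinct numbers, indexed by positive integers
$m$. For each $m$ let $a_m,b_m\in\R^{2n}$ be nonzero orthogonal vectors, and set
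\[
\beta_m=-\tfrac14\lambda_m(\lambda_m^2-1)\,|a_m|\,|b_m| .
\]
Let $\Theta^\eps$, $0\leq\eps<\eps_0$, be curved flat forms that depend
continuously on $(\eps,x)$, with frames $F^\eps_\lambda$. Suppose that $\Theta^0$
is regular and that $\Theta^\eps$ closes at $1$ and at all the points
$\lambda_m+\im\eps\beta_m$. Then for all small $\eps>0$ there is a flat torus
$\widetilde f^\eps$ in $S^{2n-1}$ with the following properties:
\begin{description}
\item[(i)] $\widetilde f^\eps-F_1^\eps e=O(\eps)$ in the $C^1$ norm, and
$\widetilde f^\eps$ is real analytic if $\Theta^\eps$ is.
\item[(ii)] For every $e'\in V_+$ we have, uniformly on $\R^n$,
\begin{multline*}
\lim_{\eps\to0}\frac1\eps\langle\widetilde f^\eps-F_1^\eps e,\,F_1^\eps e'\rangle\\
=\sum_m\Big(\langle a_m,F^0_{\lambda_m}e'\rangle\langle b_m,F^0_{\lambda_m}e\rangle
-\langle b_m,F^0_{\lambda_m}e'\rangle\langle a_m,F^0_{\lambda_m}e\rangle\Big).
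\end{multline*}
\end{description}
\end{theorem}

\begin{proof}
We omit the superscript $\eps$ and construct data for Proposition~\ref{darboux}.
Put
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
A_m=\lambda_mI+\eps\beta_mJ,\qquad A_{-m}=-A_m .
\]
Let $\Pi_m$ be the $2\times2n$ matrix whose rows are the real and imaginary parts
of the row vector
\[
w_m=\Big(\frac{a_m}{|a_m|}+\im\frac{b_m}{|b_m|}\Big)^TF_{\lambda_m+\im\eps\beta_m},
\]
and let $\Pi_{-m}=\Pi_mQ$. These functions are periodic by hypothesis and satisfy
$d\Pi_{\pm m}=A_{\pm m}\Pi_{\pm m}\Theta$. The frame is complex orthogonal, so
$w_mw_m^T=0$. This means that $\Pi_{\pm m}\Pi_{\pm m}^T=\nu_mI$ for a function
$\nu_m$, which tends uniformly to $1$ as $\eps\to0$. Let $A$ be the block
diagonal matrix formed by all the $A_{\pm m}$ and let $\Pi$ be the corresponding
column of blocks $\Pi_{\pm m}$. For $\eps>0$ the eigenvalues of $A$ are distinct
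and none of them is real.

We solve $AS-SA^T=\Pi\Pi^T$ block by block. On the diagonal we take
\[
S_{m,m}=-\frac{\nu_m}{2\eps\beta_m}J,\qquad S_{-m,-m}=-S_{m,m}.
\]
For $p\neq q$ the spectra of $A_p$ and $A_q$ are disjoint, even at $\eps=0$.
Hence $A_pS_{p,q}-S_{p,q}A_q^T=\Pi_p\Pi_q^T$ has a unique solution, which stays
bounded as $\eps\to0$, and uniqueness gives $S_{q,p}=-S_{p,q}^T$. The resulting
function $S$ is skew-symmetric and periodic. If $D$ is its block diagonal part,
then $D^{-1}=O(\eps)$ and $S-D=O(1)$. So $S$ is invertible for small $\eps$, and
\begin{equation}\label{S inverse}
S^{-1}=D^{-1}+O(\eps^2).
\end{equation}

By Lemma~\ref{sylvester}, the map $Y\mapsto AY-YA^T$ is injective on
skew-symmetric matrices. It sends both $dS$ and $\Pi\Theta\Pi^T$ to
$d(\Pi\Pi^T)$, so all the equations~\eqref{data} hold. Let $E$ be the permutation
matrix that exchanges the blocks $m$ and $-m$ for every $m$. Then $EAE=-A$ and
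$E\Pi=\Pi Q$, and the same injectivity gives $ESE=-S$. It follows that
$Qg_\lambda Q=g_{-\lambda}$. In particular $g_0$ commutes with $Q$, and
$\widetilde\Theta$ is a curved flat form by Proposition~\ref{darboux}.

Set $B_m=(2\eps\beta_m/\nu_m)\,\Pi_m^TJ\Pi_m$. By~\eqref{S inverse}, for
$\lambda\in\{0,1\}$,
\begin{equation}\label{expansion}
g_\lambda=I-\sum_m\Big(\frac{B_m}{\lambda_m-\lambda}
+\frac{QB_mQ}{\lambda_m+\lambda}\Big)+O(\eps^2).
\end{equation}
Thus $\widetilde\Theta=\Theta+O(\eps)$ is regular for small $\eps$, and
$\widetilde F_1=F_1+O(\eps)$ is periodic. By Lemma~\ref{flat},
$\widetilde f=\widetilde F_1e$ is a flat torus. It satisfies \textbf{(i)},
because $d\widetilde f=\widetilde F_1\widetilde\Theta e$ and all the operations
above preserve analyticity. Finally, since $Q$ fixes $e$ and $e'$,
formula~\eqref{expansion} gives
\[
\langle\widetilde f-F_1e,F_1e'\rangle
=\langle(g_0-g_1)e,e'\rangle+O(\eps^2)
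=\sum_m\frac{2\langle B_me,e'\rangle}{\lambda_m(\lambda_m^2-1)}+O(\eps^2).
\]
By the choice of $\beta_m$, the $m$th summand equals
$-\eps|a_m||b_m|\nu_m^{-1}(\Pi_me')^TJ(\Pi_me)$. The rows of $\Pi_m$ converge to
$a_m^TF^0_{\lambda_m}/|a_m|$ and $b_m^TF^0_{\lambda_m}/|b_m|$, which proves
\textbf{(ii)}.
\end{proof}

\begin{remark}
\normalfont
The standard frame of a Clifford torus consists of plane rotations through angles
proportional to $\lambda$, and it closes at no nonreal point. So
Theorem~\ref{perturbation} cannot be applied to it directly. The first task of
the next section is to produce tori that do close at nonreal points.
\end{remark}

\section{Flat tori without antipodal points}\label{sec tori}

We apply Theorem~\ref{perturbation} to a product of four flat tori in $S^3$. We
begin by constructing the factors and describing their antipodal pairs.

\subsection{Flat tori in the three-sphere}

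We recall the quaternionic representation of flat surfaces
(see~\cite{kitagawa88}) in the form that we need. Identify $\R^4$ with the
quaternions $\Hq$, with units $\qi,\qj,\qk$, and take
\[
V_+=\operatorname{span}\{1,\qk\},\qquad V_-=\operatorname{span}\{\qi,\qj\},
\qquad e=1 .
\]
The symbol $\sqrt{-1}$ is reserved for the central imaginary unit of
$\Hq\otimes\C$. We write $\mathfrak{sp}(1)$ for the imaginary quaternions and
$\Ad_qv=qvq^{-1}$. Let $\iota$ be the linear isometry of $\Hq$ that exchanges
$\qi$ and $\qj$ and fixes $1$ and $\qk$. It satisfies
$\iota(pq)=\iota(q)\iota(p)$.

For a smooth $2\pi$-periodic function $X:\R\to V_-$ define a form on $\R^2$ by
\[
\Theta q=X(s)\,q\;ds+q\,\iota(X(t))\;dt,\qquad q\in\Hq .
\]
Multiplication by an element of $V_-$ is skew-symmetric and exchanges $V_+$ and
$V_-$, and left and right multiplications commute. Hence $\Theta$ is a curved
flat form. It is regular if $|X-\qi|<1/2$. Its frame is
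$F_\lambda(s,t)q=L_\lambda(s)\,q\,\iota(L_\lambda(t))$, where
\[
L_\lambda'=\lambda L_\lambda X,\qquad L_\lambda(0)=1,
\]
so it closes at $\lambda$ whenever $L_\lambda(2\pi)=1$. We put
\[
f_\lambda(s,t)=L_\lambda(s)\,\iota(L_\lambda(t)),
\]
and note that $f_\lambda(t,s)=\iota(f_\lambda(s,t))$. The real linear function
\[
z:\Hq\to\C,\qquad z(q)=\langle1+\qk,q\rangle+\im\langle\qi+\qj,q\rangle
\]
is invariant under $\iota$, and multiplying out shows that
\begin{equation}\label{height}
z\big(e^{-\qj\psi}e^{\qi\theta}\big)=e^{\im(\theta-\psi)},\qquad\theta,\psi\in\R .
\end{equation}

\subsection{Tori whose monodromy is trivial to second order}

A double zero of $L_\lambda(\pi)-1$ on the real axis can be split into two
conjugate zeros. Such double zeros are the closing conditions for space curves in
the spectral theory of Grinevich and Schmidt~\cite{GS}. We create five of them by
adding small resonant oscillations to the constant function $X=\qi$. From now on
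\[
\cM=\{1,2,3,4,6\},\qquad \varphi(s)=s+\sin 10s ,
\]
and $\log$ denotes the logarithm near $1$.

\begin{lemma}\label{closing}
For every sufficiently large odd integer $K$ there are a $\pi$-periodic
trigonometric polynomial $X_K=\xi\qi+\eta(s)\qj$, with $\xi$ constant, and a
finite dimensional space $\mathcal E_K$ of $\pi$-periodic $V_-$-valued
trigonometric polynomials, such that the following hold.
\begin{description}
\item[(i)] The map
\[
X\longmapsto\Big(\log(-L_1(\pi)),\
\big(\log L_\lambda(\pi),\,\partial_\lambda\log L_\lambda(\pi)\big)_{\lambda=mK,\
m\in\cM}\Big)\in\mathfrak{sp}(1)^{11}
\]
is defined near $X_K$ in $X_K+\mathcal E_K$, vanishes at $X_K$, and has invertible
derivative there.
\item[(ii)] For $X=X_K$ and $m\in\cM$ we have, uniformly in $s$ as $K\to\infty$,
\[
X_K=\qi+O(K^{-1}),\qquad L_1(s)=e^{\qi s}+O(K^{-1}),
\]
\[
L_{mK}(s)=e^{-\qj m\varphi(s)}e^{\qi mKs}+o(1).
\]
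\end{description}
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the space of $\pi$-periodic trigonometric polynomials with
values in $\R+\R\qi$. For $m\in\cM$, $v\in\mathcal T$, and a parameter $\zeta$,
consider first the model equation
\begin{equation}\label{model}
\ell'=\ell\,\big(\zeta\qi+(v-m\varphi')\qj\big),\qquad \ell(0)=1 .
\end{equation}
For $\zeta=0$ and $v=0$ its solution is $\ell=e^{-\qj m\varphi}$, so
$\ell(\pi)=(-1)^m$. At this solution
\[
(\partial_\zeta\ell)\,\ell^{-1}=\Gamma(s):=\int_0^s\Ad_\ell\qi
=\int_0^se^{-2\qj m\varphi}\,\qi .
\]
The integrand is $\pi$-periodic, and translation by $\pi/5$ multiplies it by
$e^{-2\qj m\pi/5}\neq1$. Therefore $\Gamma(\pi)=0$, and the map
\[
v\longmapsto\big(\log((-1)^m\ell(\pi)),\
\partial_\zeta\log((-1)^m\ell(\pi))\big)\big|_{\zeta=0}\in\mathfrak{sp}(1)^2
\]
vanishes at $v=0$. By variation of constants, its derivative there is
\begin{equation}\label{derivative}
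v\longmapsto\Big(\int_0^\pi\Ad_\ell(v\qj)\,ds,\
\int_0^\pi[\Gamma,\Ad_\ell(v\qj)]\,ds\Big).
\end{equation}

We claim that~\eqref{derivative} is onto. Let $(\alpha,\beta)$ be orthogonal to
its image. The vectors $\Ad_\ell\qj$ and $\Ad_\ell\qk$ span the orthogonal
complement of the unit vector $\Gamma'$, and $\mathcal T$ is dense in $L^2$.
Hence $\alpha+[\beta,\Gamma]=\gamma\Gamma'$ for a real function $\gamma$.
Differentiation gives $[\beta,\Gamma']=\gamma'\Gamma'+\gamma\Gamma''$, and the
inner product with $\Gamma'$ shows that $\gamma$ is constant. Since
$\Gamma''=-m\varphi'[\qj,\Gamma']$, the vector $\beta+\gamma m\varphi'\qj$ is
parallel to $\Gamma'$, which is orthogonal to $\qj$. So
$\langle\beta,\qj\rangle+\gamma m\varphi'=0$. As $\varphi'$ is not constant,
$\gamma=0$. Then $\beta$ is parallel to $\Gamma'(s)$ for all $s$, so $\beta=0$ and
$\alpha=0$. This proves the claim. Fix a six-dimensional subspace
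$\mathcal T_m\subset\mathcal T$ on which~\eqref{derivative} is an isomorphism.

We now introduce the parameter $c=(c_0,v_0,(v_m)_{m\in\cM})$, with $c_0\in\R$,
$v_0\in\R+\R\qi$, and $v_m\in\mathcal T_m$. For odd $K$ let
$X_{K,c}=\xi\qi+\eta\qj$, where $\xi=1+c_0/K$ and
\[
\eta(s)=\frac2K\operatorname{Re}\big(v_0e^{-2\qi s}\big)
+\sum_{m\in\cM}\frac{2}{mK}\operatorname{Re}\big((v_m-m\varphi')e^{-2\qi mKs}\big).
\]
For $\lambda=mK+\zeta$, the function $\ell_m=L_\lambda e^{-\qi mKs}$ satisfies
\[
\ell_m'=\ell_m\big((\zeta+\lambda c_0/K)\,\qi+\lambda\eta\,e^{2\qi mKs}\qj\big),
\qquad L_\lambda(\pi)=(-1)^m\ell_m(\pi).
\]
Here $\lambda\eta\,e^{2\qi mKs}$ is $\lambda/(mK)$ times the sum of
$v_m-m\varphi'$ and finitely many terms $p(s)e^{2\qi rKs}$, in which $r$ is a
nonzero integer and $p$ is a trigonometric polynomial independent of $K$. By
Lemma~\ref{averaging}, $\ell_m$ converges uniformly on $[0,\pi]$ to the solution
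of~\eqref{model} with $v=v_m$ and with $\zeta$ replaced by $\zeta+mc_0$.
Similarly, $\ell_0=L_1e^{-\qi s}$ satisfies
$\ell_0'=K^{-1}\ell_0(c_0\qi+K\eta\,e^{2\qi s}\qj)$. Thus $\ell_0=1+O(K^{-1})$, and
integration gives
\[
K\log(-L_1(\pi))=K\log\ell_0(\pi)\longrightarrow\pi(c_0\qi+v_0\qj).
\]
The coefficients of these equations are polynomial in $\zeta$ and in the real
coordinates of $c$, and the convergence is locally uniform for complex values of
these variables. So the derivatives with respect to $(c,\zeta)$ converge as well.

Let $\Psi_K(c)$ be the value at $X_{K,c}$ of the map in \textbf{(i)}, with its
first component multiplied by $K$. We have shown that $\Psi_K$ converges in $C^1$,
on a fixed neighborhood of $c=0$, to a map $\Psi_\infty$ with $\Psi_\infty(0)=0$.
The derivative $D\Psi_\infty(0)$ is block triangular. Its diagonal blocks are
$(c_0,v_0)\mapsto\pi(c_0\qi+v_0\qj)$ and the isomorphisms~\eqref{derivative}, so
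it is invertible. By the inverse function theorem there are points $c_K\to0$ with
$\Psi_K(c_K)=0$ and $D\Psi_K(c_K)$ invertible. Put $X_K=X_{K,c_K}$ and let
$\mathcal E_K$ be the image of the linear part of the affine map
$c\mapsto X_{K,c}$. This proves \textbf{(i)}, and \textbf{(ii)} on $[0,\pi]$. The
estimates extend to $\R$ because $L_1(s+\pi)=-L_1(s)$ and
$L_{mK}(s+\pi)=L_{mK}(s)$.
\end{proof}

\subsection{Breaking the antipodal symmetry of a factor}

The torus $f_1$ defined by $X_K$ is invariant under the antipodal map. We now
perturb it so that only antipodal pairs close to finitely many lines survive. At
the two points of such a pair, the functions $z\circ f_{mK}$ behave like the
harmonics of a single angle, evaluated at two nearby values of that angle.

\begin{proposition}\label{factor}
Let $0<\rho<1/2$. There are an odd integer $K>1$, a number $\delta_0>0$, and a
smooth family of $2\pi$-periodic $V_-$-valued trigonometric polynomials
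$X^{\delta,\mu}$, with parameters $|\delta|<\delta_0$ and
$\mu=(\mu_m)_{m\in\cM}$, $|\mu_m|<\delta_0$, having the following properties.
\begin{description}
\item[(i)] $|X^{\delta,\mu}-\qi|<\rho$, and the associated form closes at $1$ and
at $mK+\im\mu_m$ for every $m\in\cM$.
\item[(ii)] Let $f^\delta_\lambda$ be the maps defined by $X^{\delta,0}$ and put
$z^\delta_m=z\circ f^\delta_{mK}$. If $0<\delta<\delta_0$ and $(x,y)$ is an
antipodal pair of $f_1^\delta$, then there are $\vartheta\in\R$ and
$\sigma\in\{\pm1\}$ such that, for all $m\in\cM$,
\[
\big|z^\delta_m(x)-e^{\im m\vartheta}\big|<\rho,\qquad
\Big|\frac{z^\delta_m(y)-z^\delta_m(x)}{mK\delta}
-\sigma\im e^{\im m\vartheta}\Big|<\rho .
\]
\end{description}
\end{proposition}

\begin{proof}
\textbf{(i)} Take $X_K=\xi\qi+\eta\qj$ from Lemma~\ref{closing} and define
\[
U(s)=-\frac{\cos s}{2\xi}\,\qj+\sin s\;\qk,
\]
\[
Z=U'+[X_K,U]=\sin s\,\Big(2\eta\,\qi+\big(\tfrac1{2\xi}-2\xi\big)\qj\Big).
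\]
Both functions change sign under $s\mapsto s+\pi$, and $Z$ takes values in $V_-$.
For $Y\in\mathcal E_K$ let $M(\lambda)=L_\lambda(2\pi)$ be the monodromy of
$X_K+Y+\delta Z$. Consider the equations
\begin{equation}\label{equations}
\begin{gathered}
\log M(1)=0,\\
\Re\log M(mK+\im\mu_m)=0,\qquad \mu_m^{-1}\,\Im\log M(mK+\im\mu_m)=0,
\end{gathered}
\end{equation}
where $\Re$ and $\Im$ are the real and imaginary parts in
$\mathfrak{sp}(1)\otimes\C$. The function $\log M$ is holomorphic and real on the
real axis. Hence the left side of the last equation extends smoothly to
$\mu_m=0$, with value $\partial_\lambda\log M(mK)$. For $\delta=0$ we have
$M=L_\lambda(\pi)^2$. So at $(\delta,\mu)=0$ the left sides of~\eqref{equations}
form twice the map of Lemma~\ref{closing}\textbf{(i)}. The implicit function
theorem gives a locally unique smooth solution $Y(\delta,\mu)$ with $Y(0,0)=0$.
The family $X^{\delta,\mu}=X_K+Y(\delta,\mu)+\delta Z$ satisfies \textbf{(i)} if
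$K$ is large and $\delta_0$ is small.

\medskip

\textbf{(ii)} We first compute the derivatives with respect to $\delta$ at
$(\delta,\mu)=0$, which we denote by a dot. In the rest of the proof $L_\lambda$
belongs to $X_K$, and $R_\lambda=\iota\circ L_\lambda$.

Translation by $\pi$ turns $X_K+Y+\delta Z$ into $X_K+Y-\delta Z$ and conjugates
$M(\lambda)$ by a holomorphic function of $\lambda$. For $\mu=0$,
equations~\eqref{equations} say that $M-1$ vanishes at $1$ and vanishes to second
order at each $mK$, and these conditions are unaffected by the conjugation. By
uniqueness, $Y(\delta,0)$ is even in $\delta$. Therefore $\dot X=Z$ and
\[
\dot L_\lambda(s)\,L_\lambda(s)^{-1}=\lambda\int_0^s\Ad_{L_\lambda}Z .
\]
For $\lambda=mK$, Lemma~\ref{closing}\textbf{(ii)} shows that the integrand is
\[
-\tfrac32\sin s\;\Ad_{e^{-\qj m\varphi}}\big(e^{2\qi mKs}\qj\big)+o(1).
\]
Its integral tends to zero, uniformly for $s\in[0,2\pi]$, as $K\to\infty$. Hence
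\begin{equation}\label{slow}
\sup|\dot z_m|=o(K).
\end{equation}
For $\lambda=1$ the integrand is $(\Ad_{L_1}U)'$, so
$\dot L_1=L_1U-U(0)L_1$. The torus
$\widehat f^\delta=e^{\delta U(0)}f_1^\delta\,e^{\delta\iota(U(0))}$ has the same
antipodal pairs as $f_1^\delta$ and, for fixed $K$,
\begin{equation}\label{first order}
\widehat f^\delta(s,t)=f^0_1(s,t)
+\delta L_1(s)\big(U(s)+\iota(U(t))\big)R_1(t)+O(\delta^2).
\end{equation}

Next we locate the antipodal pairs. The map $e^{\qi s}e^{\qj t}$ induces an
embedding of $\R^2/\pi\Z^2$ into $S^3/\{\pm1\}$. The map $f_1^0$ changes sign
under the translations by $(\pi,0)$ and $(0,\pi)$, and it converges in $C^1$ to
$e^{\qi s}e^{\qj t}$ as $K\to\infty$. So for large $K$ it induces an embedding
too. Its antipodal pairs are then exactly the pairs with $y-x$ congruent to
$(\pi,0)$ or to $(0,\pi)$ modulo $2\pi\Z^2$.

Fix such a $K$, and let $(x_\nu,y_\nu)$ be antipodal pairs of $f_1^{\delta_\nu}$,
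where $\delta_\nu\downarrow0$. We may pass to a subsequence, add periods, and
interchange $s$ and $t$, since the last two operations preserve the antipodal
pairs and the functions $z_m^\delta$. Thus we can assume that
\[
x_\nu\to x=(s,t),\qquad y_\nu=x_\nu+(\pi,0)+u_\nu,\qquad u_\nu\to0 .
\]
Substituting~\eqref{first order} into
$\widehat f^{\delta_\nu}(x_\nu)+\widehat f^{\delta_\nu}(y_\nu)=0$ we obtain
\[
(df_1^0)_x(u_\nu)=2\delta_\nu L_1(s)U(s)R_1(t)+o(|u_\nu|+\delta_\nu).
\]
As $f_1^0$ is an immersion, $u_\nu=O(\delta_\nu)$ and $u_\nu/\delta_\nu$ converges
to a vector $u=(u^1,u^2)$ with
\[
u^1X_K(s)+u^2\,\iota(X_K(t))=2U(s).
\]
The $\qk$-component of this equation gives $s\in\pi\Z$. The other two components
give $u=(0,\sigma)+O(K^{-1})$, where $\sigma=-\cos s\in\{\pm1\}$.

Since $s\in\pi\Z$, we have $L_{mK}(s)=1$, and so
\[
z^0_m(x)=z(L_{mK}(t)),\qquad
\partial_tz_m^0(x)=mK\,z\big(L_{mK}(t)X_K(t)\big).
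\]
Put $\vartheta=Kt-\varphi(t)$. By Lemma~\ref{closing}\textbf{(ii)}
and~\eqref{height},
\begin{equation}\label{limit one}
\lim_\nu z_m^{\delta_\nu}(x_\nu)=z_m^0(x)=e^{\im m\vartheta}+o(1)
\end{equation}
and $\partial_tz_m^0(x)=mK(\im e^{\im m\vartheta}+o(1))$, while
$\partial_sz_m^0=O(K)$. The function $z_m^0$ is invariant under translation by
$(\pi,0)$. Using~\eqref{slow} we conclude that
\begin{align}
\lim_\nu\frac{z_m^{\delta_\nu}(y_\nu)-z_m^{\delta_\nu}(x_\nu)}{mK\delta_\nu}
&=\frac{(dz_m^0)_x(u)+\dot z_m(s+\pi,t)-\dot z_m(s,t)}{mK}\notag\\
&=\sigma\im e^{\im m\vartheta}+o(1).\label{limit two}
\end{align}
The errors in~\eqref{limit one} and~\eqref{limit two} are bounded by a quantity
that depends only on $K$ and tends to zero as $K\to\infty$. Fix $K$ so that this
quantity is smaller than $\rho$. If \textbf{(ii)} failed for every $\delta_0>0$,
there would be a sequence of antipodal pairs with $\delta_\nu\downarrow0$ none of
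which satisfies the stated inequalities. This contradicts~\eqref{limit one}
and~\eqref{limit two}.
\end{proof}

\subsection{A trigonometric system without solutions}

For a product of four factors, Proposition~\ref{factor} attaches four angles and
four signs to each antipodal pair. Theorem~\ref{perturbation} will impose three
equations on them. We choose these equations so that they are incompatible.

\begin{lemma}\label{system}
For $\vartheta_1,\dots,\vartheta_4\in\R$ and
$\sigma_1,\sigma_2,\sigma_3\in\{\pm1\}$ write $p_i=\cos\vartheta_i$ and
\begin{align*}
H_{12}&=\cos2\vartheta_1\cos2\vartheta_2+\cos4\vartheta_1\cos4\vartheta_2,\\
H_{34}&=-\cos3\vartheta_3\cos3\vartheta_4+\cos6\vartheta_3\cos6\vartheta_4,\\
G_1&=\sigma_1H_{12}+\tfrac18\sigma_1p_1(p_3+p_4),\\
G_2&=-\sigma_1H_{12}+\tfrac18\sigma_2p_2(p_3+p_4),\\
G_3&=\sigma_3H_{34}-\tfrac18(\sigma_1p_1+\sigma_2p_2)p_3 .
\end{align*}
There is a constant $\kappa>0$ such that $\max_i|G_i|\geq\kappa$ for all choices
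of the angles and the signs.
\end{lemma}

\begin{proof}
By compactness it is enough to show that the $G_i$ have no common zero. At a
common zero we would have $|H_{12}|\leq1/4$, $|H_{34}|\leq1/4$, and
\[
0=8(G_1+G_2)=(\sigma_1p_1+\sigma_2p_2)(p_3+p_4).
\]
If the first factor vanishes, then $p_1^2=p_2^2$. So $\cos2\vartheta_1$ and
$\cos2\vartheta_2$ have a common value $w$, and $H_{12}=w^2+(2w^2-1)^2$. If the
second factor vanishes, then $\cos3\vartheta_3$ and $-\cos3\vartheta_4$ have a
common value $w$, and $H_{34}=w^2+(2w^2-1)^2$. Both cases are impossible, because
\[
w^2+(2w^2-1)^2=\big(2w^2-\tfrac34\big)^2+\tfrac7{16}>\tfrac14
\]
for every real $w$.
\end{proof}

\subsection{The counterexamples}

By the \textbf{Clifford torus} in $S^{2n-1}$ we mean the product of $n$ circles of
radius $1/\sqrt n$. We can now prove the main result.

\begin{theorem}\label{main}
For every $n\geq8$ there is a real analytic immersion
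$f:\R^n/2\pi\Z^n\to S^{2n-1}$ with flat induced metric such that
$f(y)\neq-f(x)$ for all $x$ and $y$. In particular, its extrinsic diameter is
smaller than $\pi$. The immersion can be chosen arbitrarily $C^1$-close to a fixed
$16$-fold covering of the Clifford torus.
\end{theorem}

\begin{proof}
Assume first that $n=8$. We choose, in this order, a small number $\rho>0$, the
data $K$, $\delta_0$, and $X^{\delta,\mu}$ of Proposition~\ref{factor}, and
positive numbers $\delta_1<\delta_0$ and $\delta_{i+1}=\rho\,\delta_i$ for
$i=1,2,3$. The parameter $\eps$ will be chosen last.

Write $\R^{16}=\Hq^4$, and let $V_\pm$ be the sums of the corresponding subspaces
of the four factors. Let $e_i\in V_+$ be the unit quaternion $1$ of the $i$th
factor and $e=\frac12(e_1+e_2+e_3+e_4)$. For $m\in\cM$ put $\lambda_m=mK$. With
the abbreviations $\mathbf a=\qi+\qj$ and $\mathbf b=1+\qk$, define
\begin{align*}
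a_1&=\frac1{8K}\Big(\frac{\mathbf a}{\delta_1},\frac{\mathbf a}{\delta_2},0,0\Big),
&b_1&=(0,0,\mathbf b,\mathbf b),\\
a_m&=\frac1{mK\delta_1}(\mathbf a,0,0,0),
&b_m&=(0,\mathbf b,0,0),&&m=2,4,\\
a_m&=\frac{(-1)^m}{mK\delta_3}(0,0,\mathbf a,0),
&b_m&=(0,0,0,\mathbf b),&&m=3,6 .
\end{align*}
Each pair consists of nonzero orthogonal vectors. Let $\beta=(\beta_m)$ be the
numbers attached to them in Theorem~\ref{perturbation}. For small $\eps\geq0$ let
$\Theta^\eps$ be the form on $\R^8=(\R^2)^4$ obtained as the direct sum of the
forms associated with $X^{\delta_i,\eps\beta}$, $i=1,\dots,4$. It is a real
analytic regular curved flat form, and by Proposition~\ref{factor}\textbf{(i)} it
closes at $1$ and at the points $\lambda_m+\im\eps\beta_m$.
Theorem~\ref{perturbation} provides real analytic flat tori
\[
\widetilde f^\eps=(\widetilde f^\eps_{(1)},\dots,\widetilde f^\eps_{(4)}):
\R^8\longrightarrow S^{15}.
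\]
As $\eps\to0$ they converge in $C^1$ to the product
$\frac12(f_1^{\delta_1}(x_1),\dots,f_1^{\delta_4}(x_4))$.

We compute the lengths of their components. The $i$th component of $F_1^\eps e$
is half of the unit vector $F_1^\eps e_i$. Hence
\begin{equation}\label{lengths}
|\widetilde f^\eps_{(i)}|
=\tfrac12+\langle\widetilde f^\eps-F_1^\eps e,F_1^\eps e_i\rangle+O(\eps^2)
=\tfrac12+\tfrac\eps2\,h_i+o(\eps)
\end{equation}
uniformly, where the functions $h_i$ are given by
Theorem~\ref{perturbation}\textbf{(ii)}. To write them down, let $C_m^\delta$ and
$S_m^\delta$ be the real and imaginary parts of $z_m^\delta$, so that
$C_m^\delta=\langle\mathbf b,f^\delta_{mK}\rangle$ and
$S_m^\delta=\langle\mathbf a,f^\delta_{mK}\rangle$. For $i<j$ set
\[
P_m^{ij}(x)=\frac{S_m^{\delta_i}(x_i)\,C_m^{\delta_j}(x_j)}{mK\delta_i}.
\]
Then
\begin{align*}
h_1&=P_2^{12}+P_4^{12}+\tfrac18\big(P_1^{13}+P_1^{14}\big),\\
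h_2&=-P_2^{12}-P_4^{12}+\tfrac18\big(P_1^{23}+P_1^{24}\big),\\
h_3&=-P_3^{34}+P_6^{34}-\tfrac18\big(P_1^{13}+P_1^{23}\big).
\end{align*}

Suppose that $\widetilde f^\eps$ has an antipodal pair for each term of a sequence
$\eps\downarrow0$. By compactness we may assume that these pairs converge to a
pair $(x,y)$. Then $(x_i,y_i)$ is an antipodal pair of $f_1^{\delta_i}$ for every
$i$. Moreover, corresponding components of two antipodal points have the same
length, so~\eqref{lengths} implies
\begin{equation}\label{equal}
h_i(y)=h_i(x),\qquad i=1,2,3 .
\end{equation}
Let $\vartheta_i$ and $\sigma_i$ be the angle and the sign attached to
$(x_i,y_i)$ by Proposition~\ref{factor}\textbf{(ii)}. For $i<j$ we have
$\delta_j/\delta_i\leq\rho$, and therefore
\begin{align*}
P_m^{ij}(y)-P_m^{ij}(x)
&=\frac{S_m^{\delta_i}(y_i)-S_m^{\delta_i}(x_i)}{mK\delta_i}\,C_m^{\delta_j}(x_j)\\
&\quad+\frac{\delta_j}{\delta_i}\,S_m^{\delta_i}(y_i)\,
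\frac{C_m^{\delta_j}(y_j)-C_m^{\delta_j}(x_j)}{mK\delta_j}\\
&=\sigma_i\cos m\vartheta_i\cos m\vartheta_j+r_m^{ij},
\qquad |r_m^{ij}|\leq5\rho .
\end{align*}
Indeed, the first summand contributes an error of at most $2\rho+\rho^2$, and the
second is at most $\sqrt2\,\rho(1+\rho)$ in absolute value. Comparing with
Lemma~\ref{system} we obtain
\[
|h_i(y)-h_i(x)-G_i|\leq12\rho,\qquad i=1,2,3 .
\]
If $\rho$ was chosen with $12\rho<\kappa$, this contradicts~\eqref{equal}. Thus
$\widetilde f^\eps$ has no antipodal pair for any sufficiently small $\eps>0$.

Since $|X^{\delta_i,0}-\qi|<\rho$, each $f_1^{\delta_i}$ is within $O(\rho)$ of
$e^{\qi s}e^{\qj t}$ in the $C^1$ norm. On $\R^2/2\pi\Z^2$ the latter map is, up to
an isometry, a double covering of the Clifford torus of $S^3$. So for small $\rho$
and $\eps$ the immersion $\widetilde f^\eps$ is as close as we wish to a $16$-fold
covering of the Clifford torus of $S^{15}$. This completes the case $n=8$.

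For $n>8$ we take the product of this example with $n-8$ circles,
\[
f(x,\theta)=\frac1{\sqrt n}\Big(\sqrt8\,\widetilde f^\eps(x),\
e^{\im\theta_1},\dots,e^{\im\theta_{n-8}}\Big)\in S^{2n-1}.
\]
It is a real analytic flat torus with the required closeness property. An
antipodal pair of $f$ would project to an antipodal pair of $\widetilde f^\eps$,
so there is none.
\end{proof}

\begin{remark}
\normalfont
In $S^3$ the rigidity of the Clifford tori is deduced from the diameter
theorem~\cite{EKW,EKU}. Theorem~\ref{main} shows that in $S^{2n-1}$, $n\geq8$,
there is no such theorem valid for all flat tori. It does not decide whether the
Clifford tori themselves are rigid in these spheres, since our examples lie near a
nontrivial covering.
\end{remark}

\section{Appendix: matrix equations and averaging}

For the convenience of the reader we prove here the two standard facts used above.
The first goes back to Taussky and Zassenhaus~\cite{TZ}.

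\begin{lemma}\label{sylvester}
Let $A$ be a square matrix with distinct eigenvalues. If $Y$ is skew-symmetric and
$AY=YA^T$, then $Y=0$.
\end{lemma}

\begin{proof}
Write $A=P\Lambda P^{-1}$ over $\C$, with $\Lambda$ diagonal. The skew-symmetric
matrix $P^{-1}Y(P^{-1})^T$ commutes with $\Lambda$. It is therefore diagonal, and
hence zero.
\end{proof}

The second is the simplest case of the method of averaging.

\begin{lemma}\label{averaging}
Let $P_1$ and $P_2$ be continuous matrix valued functions on $[0,\pi]$, bounded in
norm by $b$, and let $Y_r'=Y_rP_r$, $Y_r(0)=I$, for $r=1,2$. Put
$D(s)=\int_0^s(P_1-P_2)$. Then $\sup|Y_1-Y_2|\leq C\sup|D|$, where $C$ depends only
on $b$.
\end{lemma}

\begin{proof}
The functions $Y_r^{\pm1}$ and their derivatives are bounded in terms of $b$.
Integration by parts gives
\begin{align*}
Y_1Y_2^{-1}-I&=\int_0^sY_1D'Y_2^{-1}\\
&=Y_1DY_2^{-1}-\int_0^s\big(Y_1'DY_2^{-1}+Y_1D(Y_2^{-1})'\big),
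\end{align*}
and the estimate follows.
\end{proof}

\end{document}
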